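\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,longtable}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\hf}{\tfrac12}
\newcommand{\thf}{\tfrac32}

\begin{document}
\title[A Subsequence Rule of Signs]{A Subsequence Rule of Signs for Hyperbolic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26C10, 30C15, 05A15, 05A16}
\keywords{Descartes' rule of signs, hyperbolic polynomial, sign pattern, order of moduli, lattice path, multiplier sequence.}

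\begin{abstract}
We study how the signs of the coefficients of a real-rooted polynomial are related to the signs of its roots, listed by decreasing modulus. Each of the two sequences defines a lattice path, and Descartes' rule says that the paths end at the same point. We prove that the sequence of horizontal strips visited by the first path is a subsequence of the one visited by the second. For every order of moduli, each subsequence with admissible steps and endpoints occurs.

As a consequence, the proportion of realizable couples (sign pattern, order of moduli) tends to zero exponentially fast with the degree. We also classify the sign patterns that are realizable with every order of moduli.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Descartes' rule of signs extracts information about the real roots of a polynomial from the signs of its coefficients. Asking how much more these signs can tell has led to a family of realization problems \cite{Grabiner,AF,FKS,Ksurvey}. One of them, due to Kostov, concerns \emph{hyperbolic} polynomials, whose roots are all real. We describe this problem and its history before turning to our results.

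\subsection{Motivation}
Let $f(z)=z^d+a_1z^{d-1}+\cdots+a_d$ be hyperbolic, with non-zero coefficients and with roots of distinct moduli, and put $a_0=1$. Two words of length $d$ in the letters $+$ and $-$ are attached to $f$. The $k$th letter of the \emph{sign pattern} $c$ is $+$ if $a_{k-1}$ and $a_k$ have opposite signs, and $-$ otherwise. The \emph{order of moduli} $s$ lists the signs of the roots, from the largest modulus to the smallest.

For hyperbolic polynomials Descartes' rule is an equality: $c$ and $s$ contain the letter $+$ equally often. It is silent about where these letters stand. Yet their positions are constrained. For instance, the sign pattern $+-$ forces the positive root of a quadratic to be the larger one in modulus. This leads to the following definition.

\begin{definition}
A couple $(c,s)$ of words of length $d$ is \emph{compatible} if both words contain the letter $+$ equally often. It is \emph{realizable} if it arises from a hyperbolic polynomial as above. We denote by $R(d)$ the number of realizable couples, and by $r(d)=R(d)/\binom{2d}{d}$ their proportion among the compatible ones.
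\end{definition}

Kostov's problem asks which compatible couples are realizable \cite{Kmoduli}, \cite[Problem 3]{Ksurvey}.

\begin{remark}
In those papers moduli are listed in increasing order and written with the letters $P$ and $N$. Our word $c$ is called there the change-preservation pattern.
\end{remark}

\subsection{Connection to the literature}
Kostov solved the problem for one sign change and obtained partial results for two \cite{Kmoduli,Ktwo,Khyp}. Work of Kostov and of Gati, Kostov and Tarchi settles the degrees $d\le 6$ \cite{GKT6}; see also \cite{GKTnum} for a numerical approach. The resulting values are
$$
\begin{array}{c|c|c|c|c|c|c}
d&1&2&3&4&5&6\\ \hline
r(d)&1&2/3&3/5&3/7&47/126&19/66
\end{array}
$$
and the behavior of $r(d)$ for large $d$ was left open.

The other known results in arbitrary degree concern extreme cases. Every couple $(c,c)$ is realizable \cite{Kcan}. The \emph{canonical} sign patterns, which admit a single order, are classified in \cite{Kwhich}. The \emph{rigid} orders, which admit a single sign pattern, are classified in \cite{GKTrigid}. A sign pattern is \emph{universal} if it admits every compatible order. Kostov showed that the pattern of $(z-1)^p(z+1)^n$ is universal when no coefficient vanishes \cite{Kuniv}. We have not found the converse in the literature.

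Our proofs use several devices from this work. Concatenation of polynomials with roots at different scales appears in \cite{FKS,Kcan}, and perturbation of $(z-1)^p(z+1)^n$ in \cite{Kuniv}. Deforming a polynomial until it has two opposite roots, and then factoring them out, is used in low degree in \cite{GKT6}. The new ingredient is a quantity that changes monotonically when such a pair is factored out, in every degree.

\subsection{Results of this paper}
Draw a word as a lattice path that goes up at each $+$ and down at each $-$. Every step crosses a horizontal strip of height one, which we label by its middle height. The \emph{trace} of the word is the list of strips visited, with immediate repetitions deleted.

Theorem~\ref{thm:rule} says that in a realizable couple the trace of $c$ is a subsequence of the trace of $s$, and that nothing else restricts the trace of $c$. It therefore solves the realization problem at the level of traces, for every order of moduli in every degree. The classifications of canonical patterns and of rigid orders are short consequences.

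\begin{example}
The six words with two letters of each kind have distinct traces. In this case Theorem~\ref{thm:rule} gives the full list of realizable couples:
$$
\begin{array}{c|c|l}
s&\tr(s)&\text{sign patterns realizable with }s\\ \hline
{+}{+}{-}{-}&(\hf,\thf,\hf)&{+}{+}{-}{-},\quad {+}{-}{+}{-}\\[2pt]
{+}{-}{+}{-}&(\hf)&{+}{-}{+}{-}\\[2pt]
{+}{-}{-}{+}&(\hf,-\hf)&{+}{-}{-}{+},\quad {+}{-}{+}{-},\quad {-}{+}{-}{+}\\[2pt]
{-}{+}{+}{-}&(-\hf,\hf)&{-}{+}{+}{-},\quad {+}{-}{+}{-},\quad {-}{+}{-}{+}\\[2pt]
{-}{+}{-}{+}&(-\hf)&{-}{+}{-}{+}\\[2pt]
{-}{-}{+}{+}&(-\hf,-\thf,-\hf)&{-}{-}{+}{+},\quad {-}{+}{-}{+}
\end{array}
$$
\end{example}

The rule determines the limit of $r(d)$. We prove in Theorem~\ref{thm:count} that
$$
r(d)\le 2\sqrt d\,(75/88)^d ,
$$
and that $R(d)^{1/d}$ converges to a number between $2.65$ and $3.41$. In Theorem~\ref{thm:universal} we show that Kostov's universal patterns are the only ones.

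We do not obtain a list of all realizable couples, nor the exact limit of $R(d)^{1/d}$. The trace forgets how long a path stays in each strip, and these lengths obey further constraints (Remark~\ref{rem:lengths}).

\subsection{Outline of the paper}
Section~\ref{sec:prelim} sets up notation and recalls three classical facts. Section~\ref{sec:statements} contains the precise statements. We prove the subsequence rule in Section~\ref{sec:necessity} and its converse in Section~\ref{sec:sufficiency}. Universal patterns are treated in Section~\ref{sec:universal}. The enumeration is carried out in Appendix~\ref{app:count}, and Appendix~\ref{app:classical} supplies proofs of two of the classical facts.

\section{Preliminaries}\label{sec:prelim}

Paths and traces are defined in Section~\ref{sec:paths}. Our normalization of polynomials is fixed in Section~\ref{sec:polys}, and the classical facts are stated in Section~\ref{sec:classical}. Table~\ref{tab:notation} collects the notation.

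\subsection{Words, paths, and traces}\label{sec:paths}
We identify the letters $\pm$ with the numbers $\pm1$. For a word $w=w_1\cdots w_d$ with $d\ge1$, put
$$
h_k(w)=w_1+\cdots+w_k\quad(0\le k\le d),\qquad
m_k(w)=\frac{h_{k-1}(w)+h_k(w)}2\quad(1\le k\le d).
$$
The numbers $h_k(w)$ are the \emph{heights} of $w$, and $h_d(w)$ is its \emph{sum}. For $u\in\mathbb Z+\hf$, the \emph{strip} $u$ is the interval $[u-\hf,u+\hf]$. The $k$th step of $w$ lies in the strip $m_k(w)$.

A \emph{zigzag} is a word whose letters alternate. We have $m_{k+1}(w)-m_k(w)=(w_k+w_{k+1})/2$. Hence two consecutive steps lie in the same strip if their letters differ, and in adjacent strips otherwise. Cutting $w$ between all pairs of equal neighbors splits it into its \emph{maximal zigzags}, each of which lies in a single strip.

\begin{definition}
The \emph{trace} $\tr(w)$ is the sequence of the strips of the maximal zigzags of $w$. We write $u\preceq v$ if the sequence $u$ is a subsequence of $v$, not necessarily in consecutive positions.
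\end{definition}

\begin{definition}
A \emph{walk} is a sequence $u=(u_1,\dots,u_r)$ with $r\ge1$, $|u_1|=\hf$, and $|u_{a+1}-u_a|=1$ for $1\le a<r$. It is \emph{$h$-admissible} if $|u_r-h|=\hf$.
\end{definition}

The trace of a word with sum $h$ is an $h$-admissible walk.

\begin{lemma}\label{lem:reparam}
Let $w$ and $w'$ be words. If $m_k(w)=m_{\kappa(k)}(w')$ for all $k$, where $\kappa$ is a non-decreasing function, then $\tr(w)\preceq\tr(w')$.
\end{lemma}
\begin{proof}
Choose one index in each maximal zigzag of $w$, and call these indices $k_1<\cdots<k_r$. The steps $\kappa(k_a)$ and $\kappa(k_{a+1})$ of $w'$ lie in different strips. So the second belongs to a later maximal zigzag of $w'$ than the first.
\end{proof}

\subsection{Hyperbolic polynomials}\label{sec:polys}
We replace the monic polynomial $\prod_i(z-x_i)=\sum_k(-1)^ke_kz^{d-k}$ by
$$
P(t)=\prod_{i=1}^d(1+x_it)=\sum_{k=0}^de_kt^k .
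$$
Let $\Hyp_d$ be the set of such polynomials $P$ with all $x_i$ real and non-zero. Equivalently, $P$ has degree $d$, constant term $1$, and only real zeros. We keep the word \emph{roots} for the numbers $x_i$, and use the word \emph{zeros} for the numbers $-1/x_i$.

If no $e_k$ vanishes, the sign pattern $c=c(P)$ is given by $c_k=\sgn(e_{k-1}e_k)$. The first $k$ letters of $c$ include $(k-h_k(c))/2$ minus signs, so that
\begin{equation}\label{eq:sign}
\sgn e_k=(-1)^{(k-h_k(c))/2}\qquad(0\le k\le d).
\end{equation}
These equations determine $c$. If $|x_1|>\cdots>|x_d|$, the order of moduli $s=s(P)$ is given by $s_i=\sgn x_i$. We call $P$ \emph{generic} if both words are defined. Negating all roots negates both words.

\subsection{Classical facts}\label{sec:classical}
The first fact is a weak form of Newton's inequalities, which hold for real roots of arbitrary signs \cite[Sections 2.22 and 4.3]{HLP}.

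\begin{lemma}[Newton]\label{lem:newton}
If $\sum_jq_jt^j\in\Hyp_n$, $1\le j\le n-1$, and $q_{j-1}q_{j+1}>0$, then $q_j^2>q_{j-1}q_{j+1}$.
\end{lemma}

The second goes back to Laguerre; see \cite{CC}. The third is also well known. Both are proved in Appendix~\ref{app:classical}.

\begin{lemma}[Laguerre]\label{lem:laguerre}
If $\sum_ke_kt^k\in\Hyp_d$ and $0<\theta\le1$, then $\sum_k\theta^{k^2}e_kt^k\in\Hyp_d$.
\end{lemma}

\begin{lemma}\label{lem:monotone}
For real numbers $x_1\ge\cdots\ge x_d$ and $1\le k\le d$, let $y_1(x)\ge\cdots\ge y_k(x)$ be the roots of the $(d-k)$th derivative of $\prod_i(z-x_i)$. If $x_i>x_i'$ for all $i$, then $y_j(x)>y_j(x')$ for all $j$.
\end{lemma}

\section{Formal statements of results}\label{sec:statements}

Section~\ref{sec:ruleStatement} presents the subsequence rule and its immediate consequences. Section~\ref{sec:countStatement} presents the results on the number of realizable couples and on universal patterns.

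\subsection{The subsequence rule}\label{sec:ruleStatement}

\begin{theorem}\label{thm:rule}
Let $s$ be a word with sum $h$.
\begin{enumerate}[(a)]
\item If $(c,s)$ is realizable, then $\tr(c)\preceq\tr(s)$.
\item If $u$ is an $h$-admissible walk and $u\preceq\tr(s)$, then there is a word $c$ with $\tr(c)=u$ such that $(c,s)$ is realizable.
\end{enumerate}
Thus the traces of the sign patterns realizable with $s$ are exactly the $h$-admissible walks that are subsequences of $\tr(s)$.
\end{theorem}

Part (a) is proved in Section~\ref{sec:necessity} and Part (b) in Section~\ref{sec:sufficiency}.

\begin{example}
The order $s={+}{+}{-}{-}{-}{+}{+}{+}$ has sum $2$ and trace $(\hf,\thf,\hf,-\hf,\hf,\thf)$. Exactly five traces occur among its sign patterns. They are $\tr(s)$ itself and
$$
(\hf,\thf),\qquad(-\hf,\hf,\thf),\qquad(\hf,\thf,\hf,\thf),\qquad(\hf,-\hf,\hf,\thf).
$$
\end{example}

We say that a word $w$ \emph{crosses the level $\ell$} at the index $k$ if $h_k(w)=\ell$ and $w_k=w_{k+1}$. To \emph{lengthen} a word is to replace a letter $\epsilon$ by the three letters $\epsilon,-\epsilon,\epsilon$, any number of times. Lengthening changes neither the sum nor the trace.

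\begin{corollary}\label{cor:consequences}
The following statements hold.
\begin{enumerate}[(a)]
\item In a realizable couple $(c,s)$, every height of $c$ is a height of $s$, and $c$ crosses each level at most as often as $s$ does.
\item A compatible couple $(c,s)$ satisfies $\tr(c)\preceq\tr(s)$ if and only if $c$ and $s$ can be lengthened to a realizable couple.
\item \textup{(\cite{Kwhich})} A sign pattern is canonical if and only if it has no factor ${+}{-}{+}$ or ${-}{+}{-}$.
\item \textup{(\cite{GKTrigid})} An order of moduli is rigid if and only if it is constant or a zigzag.
\end{enumerate}
\end{corollary}

Corollary~\ref{cor:consequences} is proved in Section~\ref{sec:consequences}. Parts (c) and (d) are known, and we include them to show how they follow from the rule.

\begin{remark}\label{rem:lengths}
Lengthening cannot be omitted from Part (b). Take $c={+}{-}{+}{+}$ and $s={+}{+}{+}{-}$, so that $\tr(c)=(\hf,\thf)\preceq(\hf,\thf,\tfrac52)=\tr(s)$. The order $s$ gives
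$$
e_2=x_1x_2+x_2x_3+x_3x_1-|x_4|(x_1+x_2+x_3)>0,
$$
whereas $c$ requires $e_2<0$.
\end{remark}

\subsection{The number of realizable couples and universal patterns}\label{sec:countStatement}

\begin{theorem}\label{thm:count}
The limit $\gamma=\lim_{d\to\infty}R(d)^{1/d}$ exists and satisfies
$$
\frac{146}{55}\le\gamma\le\frac{75}{22}.
$$
For every $d\ge1$, we have $R(d)\le\gamma^d$ and $r(d)\le2\sqrt d\,(75/88)^d$. In particular, $r(d)$ tends to $0$.
\end{theorem}

Theorem~\ref{thm:count} is proved in Appendix~\ref{app:count}.

\begin{theorem}\label{thm:universal}
Let $c$ be a word with $p$ letters $+$ and $n$ letters $-$. The following are equivalent.
\begin{enumerate}[(1)]
\item The sign pattern $c$ is universal.
\item The sign pattern $c$ is realizable with the two orders $+^p-^n$ and $-^n+^p$.
\item No coefficient of $(z-1)^p(z+1)^n$ vanishes, and $c$ is the sign pattern of this polynomial.
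\end{enumerate}
\end{theorem}

Theorem~\ref{thm:universal} is proved in Section~\ref{sec:universal}. The implication from (3) to (1) is due to Kostov \cite{Kuniv}.

\section{The subsequence rule: proof of Theorem~\ref{thm:rule}(a)}\label{sec:necessity}

The proof is an induction on the degree. In Section~\ref{sec:pair}, we show that adding a pair of opposite roots replaces the trace of the sign pattern by a subsequence. In Section~\ref{sec:deform}, we deform a polynomial, without changing its sign pattern, until such a pair appears.

\subsection{Adding a pair of opposite roots}\label{sec:pair}

\begin{proposition}\label{prop:pair}
Let $Q\in\Hyp_n$ with $n\ge1$, let $\lambda>0$, and put $P=(1-\lambda t^2)Q$. If neither $Q$ nor $P$ has a vanishing coefficient, then $\tr(c(P))\preceq\tr(c(Q))$.
\end{proposition}

The idea is that each coefficient of $P$ inherits its sign from one of two coefficients of $Q$. This makes the path of $P$ run along the path of $Q$, and Newton's inequalities prevent it from jumping.

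\begin{proof}
Write $Q=\sum_jq_jt^j$, with $q_j=0$ for $j<0$ and for $j>n$. The coefficients of $P$ are $e_k=q_k-\lambda q_{k-2}$. Put $w=c(Q)$. For $0\le k\le n+2$, define
$$
a(k)=\begin{cases}k&\text{if }|q_k|\ge\lambda|q_{k-2}|,\\ k-2&\text{otherwise.}\end{cases}
$$
Since $n\ge1$, at least one of $q_k,q_{k-2}$ is non-zero, and therefore $0\le a(k)\le n$. Put $D_k=h_{a(k)}(w)$. Because $e_k\ne0$, the sign of $e_k$ is that of $q_k$ when $a(k)=k$, and that of $-q_{k-2}$ when $a(k)=k-2$. In both cases, \eqref{eq:sign} applied to $Q$ gives
\begin{equation}\label{eq:signD}
\sgn e_k=(-1)^{(k-D_k)/2}.
\end{equation}

We claim that for each $1\le k\le n+2$ there is an index $\kappa(k)\in\{1,\dots,n\}$ such that
\begin{equation}\label{eq:kappa}
\{D_{k-1},D_k\}=\{h_{\kappa(k)-1}(w),\,h_{\kappa(k)}(w)\}.
\end{equation}
There are four possibilities for the pair $(a(k-1),a(k))$.
\begin{itemize}
\item Case 1: the pair is $(k-1,k)$. Take $\kappa(k)=k$.
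\item Case 2: the pair is $(k-1,k-2)$. Take $\kappa(k)=k-1$.
\item Case 3: the pair is $(k-3,k-2)$. Take $\kappa(k)=k-2$.
\item Case 4: the pair is $(k-3,k)$. Then $3\le k\le n$, and
$$
|q_k/q_{k-2}|\ge\lambda>|q_{k-1}/q_{k-3}|.
$$
In terms of the ratios $\rho_j=q_j/q_{j-1}$, this says that $|\rho_k|>|\rho_{k-2}|$. If we had $w_{k-2}=w_{k-1}=w_k$, the ratios $\rho_{k-2},\rho_{k-1},\rho_k$ would have the same sign, and Lemma~\ref{lem:newton} would give $|\rho_{k-2}|>|\rho_{k-1}|>|\rho_k|$. So the three letters are not all equal. If $w_{k-1}\ne w_k$, then $h_k(w)=h_{k-2}(w)$, and we take $\kappa(k)=k-2$. Otherwise $w_{k-2}\neq w_{k-1}$, so that $h_{k-3}(w)=h_{k-1}(w)$, and we take $\kappa(k)=k$.
\end{itemize}
This proves the claim.

We have $D_0=0$, and \eqref{eq:kappa} gives $|D_k-D_{k-1}|=1$. Hence the $D_k$ are the heights of a word. Comparing \eqref{eq:signD} with \eqref{eq:sign} shows that this word is $c(P)$. Equation \eqref{eq:kappa} now reads $m_k(c(P))=m_{\kappa(k)}(w)$.

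By Lemma~\ref{lem:reparam}, it remains to check that $\kappa(k)\le\kappa(k+1)$. In every case, $k-2\le\kappa(k)\le k$. If $a(k)=k-2$, then $k$ falls under Case 2 or 3, so that $\kappa(k)\le k-1\le\kappa(k+1)$. If $a(k)=k$, then $k+1$ falls under Case 1 or 2, so that $\kappa(k+1)\ge k\ge\kappa(k)$.
\end{proof}

\subsection{Deforming the roots}\label{sec:deform}
For $P=\sum_ke_kt^k\in\Hyp_d$ and $0<\theta\le1$, put
$$
P_\theta(t)=\sum_{k=0}^d\theta^{k^2}e_kt^k .
$$
This polynomial lies in $\Hyp_d$ by Lemma~\ref{lem:laguerre}, and its coefficients have the same signs as those of $P$.

\begin{lemma}\label{lem:smallTheta}
Suppose that no coefficient of $P$ vanishes. For all sufficiently small $\theta$, the polynomial $P_\theta$ is generic and $s(P_\theta)=c(P)$.
\end{lemma}
\begin{proof}
On the circle $|t|=\theta^{-2k}$, the $j$th term of $P_\theta$ has modulus $|e_j|\,\theta^{(j-k)^2-k^2}$. For small $\theta$ and each $0\le k\le d$, the $k$th term is therefore larger than all the others together. By Rouch\'e's theorem, $P_\theta$ has exactly one zero in each annulus $\theta^{-2(k-1)}<|t|<\theta^{-2k}$, where $1\le k\le d$. This zero corresponds to the root of $k$th largest modulus.

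The value $P_\theta(\theta^{-2k})$ has the sign of $e_k$. So the $k$th zero is positive, and the $k$th root is negative, exactly when $e_{k-1}e_k<0$.
\end{proof}

\begin{proposition}\label{prop:peel}
Let $P\in\Hyp_d$ be generic, and suppose that its words $c$ and $s$ are different. Then $d\ge3$, and there are a generic $Q\in\Hyp_{d-2}$ and a number $\lambda>0$ with the following properties.
\begin{enumerate}[(a)]
\item The polynomial $(1-\lambda t^2)Q$ has no vanishing coefficient, and its sign pattern is $c$.
\item The word $s(Q)$ is obtained from $s$ by deleting two adjacent opposite letters.
\end{enumerate}
\end{proposition}
\begin{proof}
The roots of $P_\theta$ are real and non-zero, and they vary continuously with $\theta$. List the positive roots as $p_1(\theta)\ge p_2(\theta)\ge\cdots$ and the moduli of the negative roots as $n_1(\theta)\ge n_2(\theta)\ge\cdots$. These are continuous functions on $(0,1]$.

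Let $\Theta$ be the set of $\theta$ for which some difference $p_i(\theta)-n_j(\theta)$ vanishes. It is closed in $(0,1]$ and does not contain $1$. On an interval that avoids $\Theta$, all these differences keep their signs. On such an interval, listing the roots by non-increasing modulus therefore gives a constant word of signs. This word is $s$ at $\theta=1$, and it is $c$ for small $\theta$ by Lemma~\ref{lem:smallTheta}. Since $c\neq s$, the set $\Theta$ is non-empty. Let $\theta_0$ be its largest element.

Letting $\theta$ decrease to $\theta_0$, we see that the roots of $P_{\theta_0}$ can be listed as $z_1,\dots,z_d$ with
$$
|z_1|\ge\cdots\ge|z_d|\qquad\text{and}\qquad\sgn z_j=s_j\quad(1\le j\le d).
$$
Some modulus is shared by roots of both signs, and the roots of that modulus are consecutive in the list. Hence $z_{i+1}=-z_i$ for some $i$. With $\lambda=z_i^2$, we obtain
$$
P_{\theta_0}=(1-\lambda t^2)\prod_{j\ne i,i+1}(1+z_jt).
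$$
The coefficient of $t$ in $P_{\theta_0}$ is non-zero, so that $d\ge3$.

Now move the numbers $z_j$ with $j\ne i,i+1$ slightly, so that their moduli become strictly decreasing and none of their elementary symmetric functions vanishes. Let $Q\in\Hyp_{d-2}$ have the perturbed numbers as its roots. Property (b) holds by construction. Property (a) holds for a small enough perturbation, because no coefficient of $P_{\theta_0}$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}(a)]
We use induction on the length $d$. There is nothing to prove when $c=s$, and Proposition~\ref{prop:peel} shows that this covers $d\le2$. If $c\ne s$, take $Q$ as in Proposition~\ref{prop:peel}. Then
$$
\tr(c)\preceq\tr(c(Q))\preceq\tr(s(Q))\preceq\tr(s).
$$
The first relation is Proposition~\ref{prop:pair}, and the second is the induction hypothesis. For the third, observe that deleting two adjacent opposite letters leaves every other step in its strip, and apply Lemma~\ref{lem:reparam}.
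\end{proof}

\section{Sign patterns with a prescribed trace: proof of Theorem~\ref{thm:rule}(b)}\label{sec:sufficiency}

In Section~\ref{sec:blocks}, we realize zigzags and recall how couples are concatenated. In Section~\ref{sec:cut}, we cut the path of $s$ into blocks to which these constructions apply. Corollary~\ref{cor:consequences} is deduced in Section~\ref{sec:consequences}.

\subsection{Concatenation and zigzags}\label{sec:blocks}

\begin{lemma}[see \cite{FKS,Kcan}]\label{lem:concat}
If $(c,s)$ and $(c',s')$ are realizable, then so is $(cc',ss')$.
\end{lemma}
\begin{proof}
Let $P=\sum_ke_kt^k$ and $\widetilde P=\sum_j\tilde e_jt^j$ realize the two couples, and let $d=\deg P$. For small $\varepsilon>0$, the product $P(t)\widetilde P(\varepsilon t)$ has order of moduli $ss'$. Its coefficient of $t^k$ is $e_k+O(\varepsilon)$ for $k\le d$, and its coefficient of $t^{d+j}$ is $\varepsilon^j(e_d\tilde e_j+O(\varepsilon))$. Its sign pattern is thus $cc'$.
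\end{proof}

\begin{lemma}\label{lem:zigzag}
Let $c$ be a zigzag, and let $s$ be a word with the same length and the same sum. If some step of $s$ lies in the strip of $c$, then $(c,s)$ is realizable.
\end{lemma}
\begin{proof}
After negating both words if necessary, we may assume that $c$ begins with $+$. The hypothesis then says that $s$ has a positive height. Let $d$ be the common length. Choose $\delta_1>\cdots>\delta_d$, and consider the polynomial with roots $x_i=s_i(1+\varepsilon\delta_i)$, where $\varepsilon>0$ is small. Its order of moduli is $s$. It has the sign pattern $c$ if each of its coefficients $e_k$ has the sign $(-1)^{\lfloor k/2\rfloor}$.

If $d=2q+1$, the polynomial tends to $(1+t)(1-t^2)^q$ as $\varepsilon\to0$. This limit has non-zero coefficients of the required signs.

If $d=2q$, the polynomial equals
$$
(1-t^2)^q+\varepsilon\Big(t\sum_is_i\delta_i-t^2\sum_i\delta_i\Big)(1-t^2)^{q-1}+O(\varepsilon^2).
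$$
The even coefficients have the required signs, and so do the odd ones provided that $\sum_is_i\delta_i>0$. Since $s$ has sum $0$, summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{i=1}^ds_i\delta_i=\sum_{k=1}^{d-1}h_k(s)\,(\delta_k-\delta_{k+1}).
\end{equation}
We make this positive by taking the gap $\delta_k-\delta_{k+1}$ large at an index with $h_k(s)>0$.
\end{proof}

\begin{remark}
The use of \eqref{eq:abel} amounts to reading the possible signs of a sum of coordinates from the heights of a lattice path. This criterion is used in \cite[Section 4]{EJJN} to decide which chambers of the hyperplanes $x_i+x_j=0$, inside a Weyl chamber, are cut by the hyperplane $x_1+\cdots+x_d=0$.
\end{remark}

\subsection{Cutting a path into blocks}\label{sec:cut}
Let $u=(u_1,\dots,u_r)$ be a walk with $u\preceq\tr(s)$. Put $j_0=0$, and let $j_a$ be the least index $j>j_{a-1}$ with $m_j(s)=u_a$. These indices exist because $u$ is a subsequence of $(m_j(s))_j$. Put
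$$
b_0=0,\qquad b_a=\frac{u_a+u_{a+1}}2\quad(1\le a<r).
$$
For each $1\le a\le r$, the height $b_{a-1}$ is an endpoint of the strip $u_a$.

\begin{lemma}\label{lem:greedy}
For $1\le a\le r$, the step $j_a$ of $s$ starts at the height $b_{a-1}$. It is the first step after time $j_{a-1}$ that ends at the other endpoint of the strip $u_a$.
\end{lemma}
\begin{proof}
At time $j_{a-1}$, the path is at height $0$ if $a=1$, and at an endpoint of the strip $u_{a-1}$ if $a>1$. In both cases it is on the same side of the height $u_a$ as $b_{a-1}$. It can pass to the other side only by a step in the strip $u_a$, and the first such step is $j_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}(b)]
Put $b_r=h$. This is an endpoint of the strip $u_r$, because $u$ is $h$-admissible. Cut $s$ just before each of the steps $j_2,\dots,j_r$, and call the resulting blocks $s^1,\dots,s^r$. By Lemma~\ref{lem:greedy}, the block $s^a$ runs from the height $b_{a-1}$ to the height $b_a$. Both heights are endpoints of the strip $u_a$, and the block contains the step $j_a$, which lies in that strip.

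Let $c^a$ be the zigzag in the strip $u_a$ that starts at $b_{a-1}$ and has the same length as $s^a$. By parity, it also ends at $b_a$. After translating heights by $-b_{a-1}$, we can apply Lemma~\ref{lem:zigzag}, which shows that $(c^a,s^a)$ is realizable. By Lemma~\ref{lem:concat}, the word $c=c^1\cdots c^r$ is realizable with $s$. Its trace is $u$.
\end{proof}

\subsection{Consequences of the rule}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
The heights of a word $w$ are the endpoints of the strips in $\tr(w)$. The number of times $w$ crosses the level $\ell$ is the number of sign changes in the sequence $\tr(w)-\ell$. Passing to a subsequence creates neither new strips nor additional sign changes. This proves Part (a).

The ``if'' direction of Part (b) follows from Theorem~\ref{thm:rule}(a), since lengthening preserves traces. For the converse, cut $s$ into blocks as above, with $u=\tr(c)$. The block $s^a$ and the $a$th maximal zigzag of $c$ both run from $b_{a-1}$ to $b_a$, so their lengths have the same parity. Lengthen the shorter of the two until the lengths agree, and apply Lemmas~\ref{lem:zigzag} and~\ref{lem:concat}.

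For the last two parts, recall that $(w,w)$ is always realizable, by concatenating couples of length one. Lemma~\ref{lem:zigzag} shows that ${+}{-}{+}$ is realizable with every word of length $3$ and sum $1$, and similarly for ${-}{+}{-}$.

If $c$ has one of these two factors, concatenation therefore gives a second order for $c$. Suppose that it has neither, and let $k_1<\cdots<k_q$ be the indices with $c_k\ne c_{k+1}$. The steps $k_1,\dots,k_q$ belong to distinct maximal zigzags of $c$. If $(c,s)$ is realizable, then $s$ visits their strips in the same order. So $s$ passes through the heights $0,h_{k_1}(c),\dots,h_{k_q}(c),h_d(c)$ in this order. The distances between consecutive heights in this list add up to $d$, which forces $s=c$. This proves Part (c).

A constant order is rigid by Descartes' rule. A zigzag is rigid because its trace has a single entry. Any other order has a factor of length $3$ that is neither constant nor a zigzag. Replacing this factor by the zigzag with the same sum gives a second sign pattern. This proves Part (d).
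\end{proof}

\section{Universal sign patterns: proof of Theorem~\ref{thm:universal}}\label{sec:universal}

The two orders in condition (2) place the roots on opposite sides of the roots of $(z-1)^p(z+1)^n$. We use Lemma~\ref{lem:monotone} to trap each derivative of this polynomial between the two corresponding derivatives.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
All three conditions hold if $p=0$ or $n=0$, so we assume that $p,n\ge1$. Condition (3) implies (1), because the $d=p+n$ equal moduli can be perturbed into any order without changing the signs of the coefficients. Clearly (1) implies (2).

Assume (2). Let $\xi=(1,\dots,1,-1,\dots,-1)$, with $p$ entries $1$. Let $x^+$ and $x^-$ be the vectors of roots of polynomials that realize $c$ with the orders $+^p-^n$ and $-^n+^p$, each listed in decreasing order of value. Rescale both vectors so that the number $1$ strictly separates the moduli of the positive roots from those of the negative roots. Then
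$$
x_i^-<\xi_i<x_i^+\qquad(1\le i\le d).
$$

Fix $1\le k\le d$, and let $\pi$ be the number of letters $+$ among $c_1,\dots,c_k$. The $(d-k)$th derivative of $\prod_i(z-x_i)$ is
\begin{equation}\label{eq:derivative}
\sum_{j=0}^k(-1)^j\,\frac{(d-j)!}{(k-j)!}\,e_j(x)\,z^{k-j}.
\end{equation}
For $x=x^\pm$, this hyperbolic polynomial has the sign pattern $c_1\cdots c_k$. By Descartes' rule, it has $\pi$ positive and $k-\pi$ negative roots. Lemma~\ref{lem:monotone} now gives
$$
y_j(\xi)>y_j(x^-)>0\quad(j\le\pi),\qquad y_j(\xi)<y_j(x^+)<0\quad(j>\pi).
$$
By \eqref{eq:derivative}, the number $e_k(\xi)$ is a positive multiple of $y_1(\xi)\cdots y_k(\xi)$. It is therefore non-zero and has the sign $(-1)^{k-\pi}$, which is the sign prescribed by $c$. Since $k$ was arbitrary, (3) follows.
\end{proof}

\appendix
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Proof of Theorem~\ref{thm:count}}\label{app:count}

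We bound $\gamma$ from above by counting the couples allowed by Theorem~\ref{thm:rule}(a), and from below by counting those built from zigzags. Both counts use first-passage generating functions.

\subsection{First passages}
Write $|w|$ for the length of a word. Let $F(y)=\sum_wy^{|w|}$, summed over the words that reach the height $1$ for the first time at their last step. Splitting off the first letter gives $F=y+yF^2$. For $0<y<\hf$, the value $F(y)$ is the solution in $(0,1)$ of
\begin{equation}\label{eq:F}
y=\frac F{1+F^2}.
\end{equation}
First passages over a distance $j\ge1$ are counted by $F^j$. The words with sum $j\ge1$ are counted by
\begin{equation}\label{eq:sumj}
\frac{F^j}{\sqrt{1-4y^2}}=F^j\,\frac{1+F^2}{1-F^2},
\end{equation}
as one sees by cutting at the first visit to the height $j$.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $0<y<\hf$ and $0<z<1$, and put $F=F(y)$. If $zF+z^2F^2+z^2<1$, then $\sum_dR(d)(yz)^d$ converges.
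\end{proposition}
\begin{proof}
By Theorem~\ref{thm:rule}(a), the series is at most
\begin{equation}\label{eq:sumWalks}
\sum_u\Big(\sum_{\tr(c)=u}z^{|c|}\Big)\Big(\sum_{u\preceq\tr(s)}y^{|s|}\Big),
\end{equation}
where $u$ ranges over all walks and $c,s$ range over words of all lengths.

Fix $u=(u_1,\dots,u_r)$, and use the notation of Section~\ref{sec:cut}. Call an index $1<a<r$ \emph{straight} if $b_{a-1}\ne b_a$, and \emph{reversing} if $b_{a-1}=b_a$. Let $\alpha$ and $\beta$ be the numbers of straight and reversing indices.

A word with trace $u$ is determined by the lengths of its maximal zigzags. The $a$th length is odd if $a$ is straight, and even if $a$ is reversing. Hence
$$
\sum_{\tr(c)=u}z^{|c|}\le\frac1{(1-z)^2}\Big(\frac z{1-z^2}\Big)^\alpha\Big(\frac{z^2}{1-z^2}\Big)^\beta .
$$

Next, cut a word $s$ with $u\preceq\tr(s)$ just after the steps $j_1,\dots,j_r$. By Lemma~\ref{lem:greedy}, each of the first $r$ pieces is a first passage between two heights that depend only on $u$. For $1<a<r$, the piece ending with the step $j_{a+1}$ covers the distance $1$ if $a$ is straight, and the distance $2$ if $a$ is reversing. The remaining first passages contribute factors at most $1$. The piece after the step $j_r$ is an arbitrary word, possibly empty. Hence
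$$
\sum_{u\preceq\tr(s)}y^{|s|}\le\frac{F^{\alpha+2\beta}}{1-2y}.
$$

There are two walks with $r=1$. For $r\ge2$, there are four walks for each choice of the set of straight indices. The sum \eqref{eq:sumWalks} is therefore at most
$$
\frac1{(1-z)^2(1-2y)}\bigg(2+4\sum_{r\ge2}\Big(\frac{zF+z^2F^2}{1-z^2}\Big)^{r-2}\bigg),
$$
which is finite by hypothesis.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $0<y<\hf$, and put $F=F(y)$. If $F(1+F^2)\ge1-F$, then $\sum_dR(d)y^d$ diverges.
\end{proposition}
\begin{proof}
Let $N_\ell$ be the number of orders that Lemma~\ref{lem:zigzag} provides for a zigzag of length $\ell$. For odd $\ell$, this is the number of words of length $\ell$ with sum $1$. For even $\ell$, it is the number of words of length $\ell$ with sum $0$ that reach the height $1$. By reflection, the latter are as numerous as the words with sum $2$. So \eqref{eq:sumj} gives
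$$
N(y):=\sum_{\ell\ge1}N_\ell\,y^\ell=(F+F^2)\,\frac{1+F^2}{1-F^2}=\frac{F(1+F^2)}{1-F}.
$$
For any positive integers $\ell_1,\dots,\ell_r$, there is a unique word that begins with $+$ and whose maximal zigzags have these lengths. By Lemma~\ref{lem:concat}, it is realizable with at least $N_{\ell_1}\cdots N_{\ell_r}$ orders. Hence $\sum_dR(d)y^d\ge\sum_{r\ge1}N(y)^r$, and $N(y)\ge1$ by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Lemma~\ref{lem:concat} gives $R(d+d')\ge R(d)R(d')$. By Fekete's lemma, $R(d)^{1/d}$ converges to its supremum $\gamma$. In particular $R(d)\le\gamma^d$, and the series $\sum_dR(d)y^d$ has radius of convergence $1/\gamma$.

Take $y=2\sqrt{11}/15$, so that $F=2/\sqrt{11}$ by \eqref{eq:F}. At $z=\sqrt{11}/5$, we have
$$
zF+z^2F^2+z^2=\frac25+\frac4{25}+\frac{11}{25}=1,\qquad yz=\frac{22}{75}.
$$
Proposition~\ref{prop:upper} applies to every smaller positive $z$, and so $\gamma\le75/22$.

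Now take $y=55/146$, so that $F=5/11$. Then $F(1+F^2)/(1-F)=730/726>1$, and Proposition~\ref{prop:lower} gives $\gamma\ge146/55$.

The bound on $r(d)$ follows from $R(d)\le(75/22)^d$ and $\binom{2d}d\ge4^d/(2\sqrt d)$.
\end{proof}

\section{Two classical facts on hyperbolic polynomials}\label{app:classical}

For the convenience of the reader, we prove the last two lemmas of Section~\ref{sec:classical}.

\begin{proof}[Proof of Lemma~\ref{lem:laguerre}]
Let $P=\prod_i(1+x_it)\in\Hyp_d$, and let $\mu$ be real with $0<|\mu|<1/d$. We first show that $P+\mu tP'=\sum_k(1+\mu k)e_kt^k$ lies in $\Hyp_d$. It has degree $d$ and constant term $1$. At a non-real zero $t$, the sum $\sigma=\sum_ix_it/(1+x_it)$ would equal $-1/\mu$. Taking imaginary parts gives $\sum_ix_i/|1+x_it|^2=0$. Taking real parts then gives
$$
\sigma=\sum_i\frac{x_i^2|t|^2}{|1+x_it|^2}>0,\qquad d-\sigma=\sum_i\frac1{|1+x_it|^2}>0 .
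$$
This contradicts $|\sigma|=1/|\mu|>d$.

Now write $\theta=e^{-\tau}$, where we may assume that $\tau>0$. For a large integer $M$, apply the previous step $M$ times with each of $\mu=\pm\sqrt{\tau/M}$. This shows that $\sum_k(1-\tau k^2/M)^Me_kt^k\in\Hyp_d$. The limit as $M\to\infty$ has degree $d$ and constant term $1$, and its zeros are real by continuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
By iteration, it suffices to treat $k=d-1$. The map $x\mapsto y(x)$ is continuous and commutes with adding a constant to all coordinates. On the convex set where $x_1>\cdots>x_d$, the root $y_j$ is a simple solution of $\sum_i(y-x_i)^{-1}=0$. Implicit differentiation gives
$$
\frac{\partial y_j}{\partial x_i}=\frac{(y_j-x_i)^{-2}}{\sum_l(y_j-x_l)^{-2}}>0 .
$$
So the map preserves the coordinatewise order on this set and, by continuity, on its closure. If $x_i\ge x_i'+\tau$ for all $i$ with $\tau>0$, it follows that $y_j(x)\ge y_j(x')+\tau$.
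\end{proof}

\begin{longtable}{rcl}
\caption{\textbf{List of notations}}\label{tab:notation}\\
$\Hyp_d$&:&the polynomials $\prod_{i=1}^d(1+x_it)$ with real non-zero $x_i$\\
$e_k$&:&the $k$th elementary symmetric function of the roots\\
$c(P)$, $s(P)$&:&the sign pattern and the order of moduli of $P$\\
$P_\theta$&:&the polynomial $\sum_k\theta^{k^2}e_kt^k$\\
$h_k(w)$&:&the height $w_1+\cdots+w_k$\\
$m_k(w)$&:&the strip containing the $k$th step of $w$\\
$\tr(w)$&:&the sequence of strips of the maximal zigzags of $w$\\
$u\preceq v$&:&$u$ is a subsequence of $v$\\
$R(d)$, $r(d)$&:&the number and the proportion of realizable couples\\
$\gamma$&:&the limit of $R(d)^{1/d}$\\
$F(y)$&:&the generating function of first passages to the height $1$
\end{longtable}

\end{document}
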